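\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tol}{\mathrm{tol}}
\newcommand{\lTF}{\lambda_{\mathrm{TF}}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{A Sobolev gradient flow of polylogarithmic cost for the Gross--Pitaevskii ground state in the Thomas--Fermi regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large interaction strength $\beta$, the Gross--Pitaevskii ground state has a thin layer along a curved surface, which makes both its discretization and its iterative computation expensive. We prove that the total cost can be made polylogarithmic in $\beta$. For a class of analytic traps in dimension $d=2,3$, which includes all anisotropic harmonic traps, a fully discrete Sobolev gradient flow computes the ground state on $\R^d$ and its eigenvalue to accuracy $\tol$ in $O(\log^{d+3}(\beta/\tol))$ arithmetic operations. The flow uses graded spectral elements in coordinates fitted to the Thomas--Fermi surface. Its metric is separable in these coordinates and is inverted by a direct solver, and the condition number of the Riemannian Hessian is bounded independently of $\beta$ and of the discretization. The analysis rests on an analyticity estimate along the layer that is uniform in $\beta$, and on a modified energy that has the same ground state and is uniformly convex. Neither gain is possible with Cartesian tensor products. Already for the isotropic harmonic trap, they need a power of $\beta$ unknowns at high accuracy, and every separable metric has a condition number that grows like a power of $\beta$.
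\end{abstract}

\section{Introduction}

\subsection{The Gross--Pitaevskii ground state}
Let $d\in\{2,3\}$, let $V\geq0$ be a confining potential and let $\beta>0$. The ground state of a Bose--Einstein condensate solves
\begin{equation}\label{eq:gp}
\min_{\norm{u}_{L^2(\R^d)}=1}\mathcal E(u),\qquad
\mathcal E(u):=\frac12\int_{\R^d}\big(|\nabla u|^2+Vu^2\big)\ud x+\frac\beta4\int_{\R^d}u^4\ud x .
\end{equation}
There is a unique positive minimizer $u$. It tends to zero at infinity and satisfies $-\Delta u+Vu+\beta u^3=\lambda u$ \citep{lsy,baocai}. The constant $\beta$ is proportional to the number of particles and is large in most experiments. In this Thomas--Fermi regime, $u$ is close to $\sqrt{(\lTF-V)_+/\beta}$, where
\[
\int_{\R^d}(\lTF-V)_+\ud x=\beta,\qquad t_\pm:=\max\{\pm t,0\}.
\]
The square root singularity on the surface $\{V=\lTF\}$ is smoothed in a layer. For a harmonic trap, $\lambda$ is of order $\beta^{2/(d+2)}$, the surface has diameter of order $\lambda^{1/2}$ and the layer has width of order $\lambda^{-1/6}$. Thus a uniform grid that resolves the layer has at least of the order of $\lambda^{2d/3}$ points.

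\subsection{Sobolev gradient flows and their cost}
A Sobolev gradient flow is a Riemannian gradient descent for \eqref{eq:gp} in a metric given by an elliptic operator. Its cost is the number of iterations times the cost of inverting that operator on the chosen mesh. \citet{zz} relate the first factor to the condition number $\kappa$ of the Riemannian Hessian at the ground state. They introduce a Thomas--Fermi metric and prove that its $\kappa$ is bounded in $\beta$ for the one-dimensional harmonic trap. In their three-dimensional tests with up to $10^9$ unknowns, this metric takes the fewest iterations, but it needs expensive inner iterations. The fastest metrics in those tests are separable in Cartesian coordinates and have much larger condition numbers.

This leaves two questions. The first is whether one metric can be both uniformly well conditioned and directly invertible. The second is whether the total cost, with the discretization included, has to grow like a power of $\beta$. Table \ref{tab:metrics} summarizes the answer to the first.

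\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{llll}
\hline
metric & $\kappa$ for the harmonic trap & inversion & discussed in\\
\hline
energy-adaptive & order $\lambda^{2/3}$, $d=1$ & inner iteration & \citet{zz}\\
Thomas--Fermi & bounded, $d=1$ & inner iteration & \citet{zz}\\
separable, Cartesian & at least $c\lambda^{2/3}$, $d=2,3$ & direct & Theorem \ref{thm:cart-metric}\\
separable, fitted & bounded, $d=2,3$ & direct & Theorems \ref{thm:hessian} and \ref{thm:cost}\\
\hline
\end{tabular}
\caption{Proved condition numbers as $\beta\to\infty$, and the way each metric is inverted.}
\label{tab:metrics}
\end{table}

\subsection{Main results and related work}
Our main result is Theorem \ref{thm:cost}. Fix an analytic trap satisfying Assumption \ref{asp:trap}. For all $\beta\geq\beta_0$ and all $\tol\in(0,1)$, an explicit Sobolev gradient flow computes $u$ in $H^1(\R^d)$ and $\lambda$ with absolute error $\tol$, using
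\[
O(\Lambda^{d+1})\ \text{unknowns},\qquad O(\Lambda)\ \text{iterations},\qquad O(\Lambda^{d+3})\ \text{operations},\qquad\Lambda:=\log(\beta/\tol).
\]
The constants depend only on the trap. The bound accounts for the truncation of the domain, the quadrature and the initial value, and it needs no discrete maximum principle. For relative accuracy, the cost is bounded independently of $\beta$ (Remark \ref{rem:relative}).

There are two main steps. First, we show that $u$ stays above a fixed fraction of the Thomas--Fermi profile, including inside the layer (Proposition \ref{prop:bounds}). Thus the quartic term can be changed at values that $u$ does not take, and the result is uniformly convex and smooth in a separable metric on the whole discrete space (Theorem \ref{thm:hessian}). Second, we show that $u$ is analytic along the Thomas--Fermi surface with a radius independent of $\beta$ (Theorem \ref{thm:analytic}). Hence the layer needs refinement in one variable only, and the discretization converges exponentially at a rate independent of $\beta$ (Theorem \ref{thm:discrete}). Theorems \ref{thm:cart-rank} and \ref{thm:cart-metric} show that the change of coordinates is essential. The first of them applies to finite differences, finite elements, spectral methods and low-rank formats on Cartesian tensor grids, and it separates all of them exponentially from the present method.

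Gradient flows for \eqref{eq:gp} include those of \citet{baodu}, \citet{dp}, \citet{alt} and \citet{hp}, and \citet{hj} survey the field. Convergence of fully discrete iterations is studied in \citet{cllz} and \citet{lzz}, and fast tensor-product solvers in \citet{lz}. Exponential convergence of $hp$ and planewave discretizations for a fixed nonlinear Schr\"odinger problem is proved in \citet{mm} and \citet{ckl}, and $hp$-adaptive flows are proposed in \citet{hhsw}. \citet{bc} use piecewise uniform layer-adapted meshes for the semiclassical problem, and \citet{hpp} derive parameter-explicit mesh conditions for rotating condensates. We know of no earlier bound on the total cost that is polylogarithmic in $\beta$.

Several ingredients come from earlier work. Our metric is a separable variant of the Thomas--Fermi metric of \citet{zz}. Geometric meshes with robust exponential convergence are classical for linear reaction--diffusion problems \citep{melenk,bms}. The layer is described by the Painlev\'e-II equation, as proved by \citet{gp} for radial harmonic traps and by \citet{ks} for general planar traps. The estimate of the eigenvalue and the upper bound on $u$ in Section \ref{sec:bounds} follow known arguments \citep{im,ajr}. Lemma \ref{lem:layer} is a variant, with a larger constant, of the positivity statement in \citet[Lemma~2.2]{gp}. The proof of analyticity adapts the parameter trick of \citet{angenent} to deformations that preserve the Thomas--Fermi surface.

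\subsection{Organization of the paper}
Section \ref{sec:scheme} defines the coordinates, the discretization and the iteration. Section \ref{sec:hessian} proves the pointwise bounds, the Hessian bounds and the analyticity. Section \ref{sec:convergence} proves convergence and counts the operations. Section \ref{sec:cartesian} contains the lower bounds, and Section \ref{sec:conclusions} concludes. Appendix \ref{app:layer} treats the limiting equation in the layer.

\section{Riemannian gradient descent}\label{sec:scheme}

\subsection{Scaling and fitted coordinates}
\begin{assumption}[Analytic trap]\label{asp:trap}
There are $p\geq2$ and $C_0\geq1$ such that $V\geq0$ extends holomorphically to $\{z\in\mathbb C^d:|\operatorname{Im}z|<(1+|\operatorname{Re}z|)/C_0\}$ with $|V(z)|\leq C_0(1+|z|)^p$, and $x\cdot\nabla V(x)\geq|x|^p/C_0$ for real $|x|\geq C_0$.
\end{assumption}
This holds for every nonnegative polynomial whose leading form is positive definite, and it persists when nondegenerate Gaussian bumps are added. No symmetry or convexity is assumed. Throughout, $\beta\geq\beta_0$, and $\beta_0$ and the positive constants $c,C$ depend only on $V$ and on the parameter $K$ fixed below. We write $A\asymp B$ for $cB\leq A\leq CB$. Set
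\[
R:=\lTF^{1/p},\qquad\eps:=\frac1{R\sqrt{\lTF}},\qquad\delta:=\eps^{2/3},\qquad a(x):=1-\frac{V(Rx)}{\lTF},
\]
and $U(x):=\sqrt{\beta/\lTF}\,u(Rx)$, $\nu:=\lambda/\lTF-1$. Then
\begin{equation}\label{eq:U}
-\eps^2\Delta U-(a+\nu)U+U^3=0,\qquad\int U^2\ud x=M:=\int a_+\ud x .
\end{equation}
Cauchy's estimates on the cone $\Sigma:=\{|\operatorname{Im}z|\leq(R^{-1}+|\operatorname{Re}z|)/(2C_0)\}$ give, for $0\leq k\leq3$,
\begin{equation}\label{eq:a}
|\mathrm D^k(1-a)(z)|\leq C(R^{-1}+|z|)^{p-k}\ \text{ on }\Sigma,\qquad -x\cdot\nabla a(x)\geq|x|^p/C_0\ \text{ for }|x|\geq C_0/R .
\end{equation}
Hence $a\geq\frac12$ on a fixed ball around $0$, and for each $\theta\in\Sp$ there is a unique $\rho(\theta)>0$ with $a(\rho(\theta)\theta)=0$. Moreover $\rho\asymp1$ and $M\asymp1$, so $\beta\asymp\lTF^{1+d/p}$ and $|\log\eps|\asymp\log\beta$. By the implicit function theorem, $\rho$ is holomorphic and bounded on a complex neighborhood of $\Sp$ that does not depend on $\beta$. If $V$ is homogeneous, then $\rho=V(\theta)^{-1/p}$.

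We use the coordinates $x=r\rho(\theta)\theta$, in which the Thomas--Fermi surface is $r=1$. With the spherical gradient $\nabla_S$,
\begin{equation}\label{eq:coords}
\mathrm dx=\rho^dr^{d-1}\ud r\ud\theta,\qquad\nabla\psi=P\,\mathcal D\psi,\qquad
\mathcal D\psi:=\theta\,\partial_r\psi+\frac{\nabla_S\psi}r,\qquad P:=\frac{\mathbb I}\rho-\frac{\nabla_S\rho\,\theta^T}{\rho^2},
\end{equation}
and $P$ and $P^{-1}$ are bounded by $C$. Define
\[
m(r):=(\delta+|1-r|)(1+r)^{p-1},\qquad s(r):=\frac{(\eps+r)(\delta+|1-r|)}{1+r}.
\]
By \eqref{eq:a}, $m\asymp\delta+|a|$. We measure errors in the norm $\norm\psi_m^2:=\int(\eps^2|\nabla\psi|^2+m\psi^2)\ud x$.

\subsection{Discretization}
Let $n\geq4$, let $J:=\lceil\log_2(1/\eps)\rceil$ and let $L$ be the smallest power of two with $L\geq n$. The radial mesh on $[0,L]$ has the nodes
\[
0,\qquad 2^{-j}\ \text{and}\ 1\pm2^{-j}\quad(1\leq j\leq J),\qquad 2,4,\dots,L .
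\]
Each element has length at least $\eps/2$ and at most $Cs(r)$ for every $r$ in it. On each element $m$ varies by a bounded factor, and so does $r$ except on the first.

Let $Y_{lk}$ be orthonormal real spherical harmonics of degree $l$. The space $X_h$ consists of the functions $\sum_{l\leq n}\sum_kf_{lk}(r)Y_{lk}(\theta)$, where each $f_{lk}$ is continuous, is a polynomial of degree at most $n$ on each element and vanishes for $r\geq L$, and where $f_{lk}(0)=0$ for $l\geq1$. These functions are Lipschitz on $\R^d$.

On each element we take the Gauss rule with $n+3$ points. On the circle we take $2n+5$ equispaced points, and on $\mathbb S^2$ the product of that rule with $n+3$ Gauss points in the cosine of the polar angle. Let $Q_0$ be the resulting rule for $\int\cdot\ud r\ud\theta$. Its weights are positive. It is exact on $\mathcal P_{2n+4}$, where $\mathcal P_k$ denotes the functions that are, on each element, polynomials of degree at most $k$ in $r$ and at most $k$ in $\theta$. Put
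\[
Q[f]:=Q_0[\rho^dr^{d-1}f],\qquad\ip{\varphi,\psi}_h:=Q[\varphi\psi],\qquad\norm\psi_h^2:=\ip{\psi,\psi}_h .
\]

\subsection{The metric and the energy}
The metric on $X_h$ is
\begin{equation}\label{eq:metric}
g(\varphi,\psi):=Q_0\big[r^{d-1}\big(\eps^2\,\mathcal D\varphi\cdot\mathcal D\psi+m\,\varphi\psi\big)\big],\qquad\norm\psi_g^2:=g(\psi,\psi).
\end{equation}
It discretizes the separable operator $-\eps^2(\partial_r^2+\frac{d-1}r\partial_r+r^{-2}\Delta_S)+m(r)$. For $\psi\in X_h$ we have $r\mathcal D\psi\in\mathcal P_{n+1}$, and on the first element $\mathcal D\psi$ itself is such a polynomial. Thus the exactness of $Q_0$, applied element by element, gives
\begin{equation}\label{eq:norms}
\norm\psi_g\asymp\norm\psi_m,\qquad\norm\psi_h^2\leq C\delta^{-1}\norm\psi_g^2,\qquad\psi\in X_h .
\end{equation}

For a parameter $K\geq1$, let $U_-:=(\frac12(a+\delta/K)_+)^{1/2}$ and $U_+:=(Km)^{1/2}$. Let $I(x):=[U_-(x),U_+(x)]$ where $U_-(x)>0$, and $I(x):=[-U_+(x),U_+(x)]$ elsewhere. We fix $K$ after Proposition \ref{prop:bounds}, so large that $U(x)\in I(x)$ for all $x$. Let $\pi=\pi(x,t)$ be the point of $I(x)$ nearest to $t$, and let
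\[
F(x,t):=\tfrac14\pi^4+\pi^3(t-\pi)+\tfrac32\pi^2(t-\pi)^2 .
\]
Then $F$ is twice continuously differentiable in $t$, it equals $t^4/4$ on $I(x)$, and $F_{tt}=3\pi^2$. The discrete energy is
\begin{equation}\label{eq:Eh}
E(v):=Q\big[\tfrac12\eps^2|\nabla v|^2-\tfrac12av^2+F(x,v)\big],\qquad v\in X_h .
\end{equation}

\subsection{The manifold and the iteration}
Let $\mathcal M:=\{v\in X_h:\norm v_h^2=M\}$, with tangent spaces $T_v:=\{\psi\in X_h:\ip{v,\psi}_h=0\}$. The Sobolev gradient $\nabla_gE(v)\in X_h$ is defined by $g(\nabla_gE(v),\psi)=E'(v)\psi$ for all $\psi\in X_h$. The Riemannian gradient $\grad E(v)$ is its $g$-orthogonal projection onto $T_v$. Together they need two solves with $g$. For a step size $\tau>0$, we first compute an initial value by
\begin{equation}\label{eq:start}
w_0=0,\qquad w_{k+1}=w_k-\tau\nabla_gE(w_k)\quad(0\leq k<k_0),\qquad v_0=\sqrt M\,\frac{w_{k_0}}{\norm{w_{k_0}}_h},
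\end{equation}
and then run the Riemannian gradient descent
\begin{equation}\label{eq:flow}
v_{k+1}=\sqrt M\,\frac{v_k-\tau\grad E(v_k)}{\norm{v_k-\tau\grad E(v_k)}_h},\qquad\nu_k:=\frac{E'(v_k)v_k}M .
\end{equation}

\section{Riemannian Hessian analysis}\label{sec:hessian}

\subsection{Pointwise bounds for the ground state}\label{sec:bounds}
We use the following comparison principle for $-\eps^2\Delta w=bw-w^3$ on a ball. A nonnegative subsolution that lies below a positive supersolution at the boundary lies below it everywhere. Indeed, the two differential inequalities are incompatible at an interior maximum of their ratio that exceeds one. Consequently, a positive solution near the closure of a ball $B$ with center $x$ and radius $t$ satisfies
\begin{equation}\label{eq:ball}
w(x)^2\geq\inf_Bb-C\eps^2/t^2,\qquad w(x)\leq\big(\sup_Bb_+\big)^{1/2}+C\eps/t .
\end{equation}
For the first bound, the subsolution is a multiple of the first Dirichlet eigenfunction of $B$. For the second, the supersolution is $(\sup_Bb_+)^{1/2}+C\eps t/(t^2-|y-x|^2)$ with $C^2=2d+8$.

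\begin{lem}[Energy and eigenvalue]\label{lem:energy}
Let $\mathcal G(v):=\int\big(\frac12\eps^2|\nabla v|^2+\frac12a_-v^2+\frac14(v^2-a_+)^2\big)\ud x$. Then
\[
\mathcal G(U)\leq C\eps^2|\log\eps|,\qquad|\nu|\leq C\eps|\log\eps|^{1/2}=o(\delta),\qquad\norm U_m\leq C .
\]
\end{lem}
\begin{proof}
On $\{\int v^2=M\}$, the functional $\mathcal G$ is the rescaled energy up to a constant, so $U$ minimizes it. The function $\varphi:=\min\{\sqrt{a_+},a_+/\sqrt\delta\}$ satisfies $\int|\nabla\varphi|^2\leq C|\log\delta|$, $\int(\varphi^2-a_+)^2\leq C\delta^3$ and $\int\varphi^2=M+O(\delta^2)$. Normalizing it gives the first bound, since $\delta^3=\eps^2$. Testing \eqref{eq:U} with $U$ gives
\[
\nu M=\int\big(\eps^2|\nabla U|^2+a_-U^2+(U^2-a_+)^2+(U^2-a_+)a_+\big)\ud x,
\]
and the Cauchy--Schwarz inequality gives the second. The third follows from $m\leq C(1+a_-)$.
\end{proof}

\begin{prop}[Two-sided pointwise bounds]\label{prop:bounds}
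On $\R^d$,
\begin{equation}\label{eq:bounds}
\tfrac12(a+c\delta)_+\leq U^2\leq Cm,\qquad U\leq Ce^{-|x|},\qquad|\nabla U|\leq C\eps^{-2}e^{-|x|/2}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1.} The function $a_+$ is Lipschitz with constant $C$, and $|\nu|\leq\delta$. Hence \eqref{eq:ball} with $t=\delta$ gives $U\leq\sqrt{a_+}+C\sqrt\delta$, so $U^2\leq Cm$. For $r\geq2$ we have $-(a+\nu)\geq c\geq\eps^2$, so $e^{-|x|}$ is a supersolution of the linear equation $-\eps^2\Delta w=(a+\nu)w$ there. This gives the decay of $U$. Interior estimates on unit balls give the decay of $\nabla U$.

\emph{Step 2.} Let $a(x)\geq T\delta$. Apply \eqref{eq:ball} with $t=ca(x)$ and $c$ small. Since $\eps^2/t^2\leq CT^{-3}a(x)$, a large fixed $T$ gives $U(x)^2\geq\frac45a(x)$.

\emph{Step 3.} We claim that $U^2-a/2\geq c\delta$ on $\{-\delta\leq a\leq T\delta\}$ for large $\beta$. Otherwise there are $\beta_j\to\infty$ and points $x_j$ in this set with $\limsup_j(U^2-a/2)(x_j)/\delta\leq0$. Let $U_j(y):=\delta^{-1/2}U(x_j+\delta y)$. By \eqref{eq:a} and Lemma \ref{lem:energy}, along a subsequence $(a+\nu)(x_j+\delta y)/\delta$ converges locally uniformly to a nonconstant affine function $b(y)$. By Step 1 and elliptic estimates, a further subsequence of $U_j$ converges locally uniformly to a solution $\psi\geq0$ of $-\Delta\psi=b\psi-\psi^3$ on $\R^d$. By Step 2 it is not zero, so it is positive. A rigid motion and a scaling reduce to $b=y_1$ and preserve the inequality $\psi^2>b/2$. Thus Lemma \ref{lem:layer} gives $\psi(0)^2>b(0)/2$, a contradiction. Steps 2 and 3 prove the lower bound in \eqref{eq:bounds} with some $c\leq1$.
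\end{proof}

We now fix $K$ so large that
\begin{equation}\label{eq:K}
\tfrac12(a+2\delta/K)_+\leq U^2\leq\tfrac12Km .
\end{equation}
Then $U(x)\in I(x)$, so $F_t(x,U)=U^3$ on $\R^d$.

\subsection{Two-sided bounds of the Hessian}
For $t\in\R$ let $\mathcal L_t(v):=E(v)-\frac t2\norm v_h^2$.

\begin{thm}[Uniform convexity]\label{thm:hessian}
There is $\sigma\in(0,1)$, independent of $\beta$ and $n$, such that for all $|t|\leq\sigma\delta$ and all $v,\psi\in X_h$,
\begin{equation}\label{eq:convex}
\sigma\norm\psi_g^2\leq\mathcal L_t''(v)[\psi,\psi]\leq\sigma^{-1}\norm\psi_g^2 .
\end{equation}
In addition, the potential $q:=3U^2-a-\nu$ of the continuous Hessian satisfies $q\asymp m$.
\end{thm}
\begin{proof}
For $b\in\R$ and $\gamma>0$, checking the cases $b\geq0$, $-\gamma\leq b\leq0$ and $b\leq-\gamma$ gives
\[
\tfrac32(b+\gamma)_+-b\geq\tfrac12(|b|+\gamma).
\]
Since $U_-^2\leq\pi^2\leq Km$, it follows that $3\pi^2-a-t\asymp m$ whenever $|t|\leq\delta/(4K)$. Now
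\[
\mathcal L_t''(v)[\psi,\psi]=Q_0\big[\rho^dr^{d-1}\big(\eps^2|P\mathcal D\psi|^2+(3\pi^2-a-t)\psi^2\big)\big],
\]
and we compare with \eqref{eq:metric} node by node. The last claim is the case $\pi=U$ and $t=\nu$.
\end{proof}

At a critical point $v$ of $E$ on $\mathcal M$ with multiplier $t$, the quadratic form of the Riemannian Hessian is $\mathcal L_t''(v)$ on $T_v$, by the second variation computed in \citet[Lemma~3.1]{zz}. Thus $\kappa\leq\sigma^{-2}$ as soon as $|t|\leq\sigma\delta$.

\subsection{Analyticity along the layer}
\begin{thm}[Analyticity uniform in $\beta$]\label{thm:analytic}
Let $f$ be $U$ or a component of $\nabla U$, written in the coordinates $(r,\theta)$. For all $r\geq0$, $\theta\in\Sp$ and all real skew-symmetric matrices $A$ of norm at most one, the functions
\begin{equation}\label{eq:extensions}
z\mapsto f(r+s(r)z,\theta)\qquad\text{and}\qquad z\mapsto f(r,e^{zA}\theta)
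\end{equation}
extend holomorphically to $|z|<c$. The extensions are bounded by $Cm(r)^{1/2}$ for $U$ and by $Cm(r)/\eps$ for $\nabla U$.
\end{thm}
\begin{proof}
\emph{Step 1. Spaces.} Let $\ell(x):=\eps m(x)^{-1/2}$. Since $\ell\leq\delta$, the functions $m$ and $\ell$ vary by bounded factors on every ball $B(x,2\ell(x))$. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of complex functions with the norms
\[
\norm v_{\mathcal X}:=\sup_x\frac{\norm{v(x+\ell(x)\,\cdot)}_{C^{2,1/2}(B_1)}}{m(x)^{1/2}},\qquad
\norm f_{\mathcal Y}:=\sup_x\frac{\norm{f(x+\ell(x)\,\cdot)}_{C^{0,1/2}(B_1)}}{m(x)^{3/2}} .
\]
Since $\eps^2/\ell^2=m$, the operator $\eps^2\Delta$ and the product of three functions map $\mathcal X$ to $\mathcal Y$ with bounds $C$. The same holds for multiplication by $a$, because $|a|+\ell|\nabla a|\leq Cm$. The function $m(x)^{-1/2}U(x+\ell(x)y)$ is bounded on $B_2$ by \eqref{eq:bounds}. It solves $\Delta w=w^3-bw$ with $b$ bounded in $C^1(B_2)$. Interior estimates \citep{gt} give $\norm U_{\mathcal X}\leq C$.

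\emph{Step 2. The inverse of the Hessian.} Let $H:=-\eps^2\Delta+q$. We show that $H:\mathcal X\to\mathcal Y$ is invertible with $\norm{H^{-1}}\leq C$. Let $\varphi:=(a^2+T^2\delta^2)^{1/4}$. By \eqref{eq:a}, if $T\geq1$ and $T\delta\leq1$,
\[
\eps^2\frac{|\Delta\varphi|}\varphi\leq C\eps^2\Big(\frac{|\nabla a|^2}{\varphi^4}+\frac{|\Delta a|}{\varphi^2}\Big)\leq\frac{C\eps^2}{T^2\delta^2}=\frac{C\delta}{T^2}.
\]
Since $q\asymp m\geq\delta$, a large fixed $T$ gives $H\varphi\geq q\varphi/2\geq cm^{3/2}$, and $\varphi\asymp m^{1/2}$. For real $f\in\mathcal Y$, the maximum principle bounds the solutions of $Hv=f$ on large balls with zero boundary values by $C\norm f_{\mathcal Y}\varphi$. A subsequence converges to a solution on $\R^d$, and the interior Schauder estimate at the scale $\ell$ gives $\norm v_{\mathcal X}\leq C\norm f_{\mathcal Y}$. Elements of $\mathcal X$ grow at most polynomially, and $\exp\sqrt{1+|x|^2}$ is a supersolution of $H$ because $\eps^2=o(\delta)$. Hence the solution is unique.

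\emph{Step 3. Deformations.} Let $\Phi_z:\R^d\to\Sigma$ be smooth in $x$, holomorphic in $z\in\mathbb C^k$ for $|z|<c$ and real for real $z$. Assume that $\Phi_0(x)=x$ and
\begin{equation}\label{eq:deform}
|\Phi_z(x)-x|\leq C(\eps+|x|),\qquad|\mathrm D^j\Phi_z|\leq C\ell^{1-j}\quad(j=1,2,3),\qquad|a\circ\Phi_z|\leq Cm .
\end{equation}
By the Schwarz lemma we may decrease $c$ so that $|\mathrm D\Phi_z-\mathbb I|\leq\frac12$ and $|\Phi_z(x)|\geq|x|/2-1$. Define
\[
\Delta_z:=\sum_i\Big(\sum_j(\mathrm D\Phi_z^{-1})_{ji}\,\partial_j\Big)^2,\qquad
\mathcal F(z,v):=-\eps^2\Delta_zv-(a\circ\Phi_z+\nu)v+v^3,
\]
where $\mathrm D\Phi_z^{-1}$ is the inverse matrix. For real $z$, the chain rule gives $\mathcal F(z,U\circ\Phi_z)=0$.

By \eqref{eq:a} and \eqref{eq:deform}, $\ell|\nabla(a\circ\Phi_z)|\leq C\delta(1+r)^{p-1}\leq Cm$. Together with \eqref{eq:deform}, this shows that $\mathcal F$ maps $\{|z|<c\}\times\{\norm{v-U}_{\mathcal X}<1\}$ into a ball of radius $C$ in $\mathcal Y$. Its coefficients are holomorphic at each point and bounded in these norms, so $\mathcal F$ is holomorphic by Cauchy's formula. Since $\mathcal F(0,U)=0$ and $\partial_v\mathcal F(0,U)=H$, Cauchy's estimates give, on a smaller set,
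\[
\norm{\mathcal F(z,U)}_{\mathcal Y}\leq C|z|,\qquad\norm{\partial_v\mathcal F(z,v)-H}\leq C(|z|+\norm{v-U}_{\mathcal X}).
\]
By Step 2, $v\mapsto v-H^{-1}\mathcal F(z,v)$ is a contraction of a ball around $U$ of radius independent of $\beta$, for $|z|<c$ with a smaller $c$. Its fixed point $v_z$ is holomorphic in $z$ and lies in the interior of the ball.

For fixed $\beta$, all derivatives of $U$ decay exponentially by interior estimates, so $z\mapsto U\circ\Phi_z$ is continuous into $\mathcal X$ for real $z$. Hence the set of real $z$ with $|z|<c$ and $U\circ\Phi_z=v_z$ is open and closed, and it contains $0$. Thus $v_z(x)$ extends $U(\Phi_z(x))$, and $\mathrm D\Phi_z^{-T}\nabla v_z(x)$ extends $(\nabla U)(\Phi_z(x))$. They are bounded by $Cm^{1/2}$ and $Cm^{1/2}/\ell=Cm/\eps$.

\emph{Step 4. Translations.} Let
\[
\tilde s(x):=(\eps^2+|x|^2)^{1/2}(\delta^2+a^2)^{1/2}(1+|x|^2)^{-p/2}\asymp s(r),\qquad\Phi_z(x):=x+\tilde s(x)z,\quad z\in\mathbb C^d .
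\]
We have $\tilde s\asymp\eps+r$ for $r\leq\frac12$ and $\tilde s\asymp\delta+|1-r|$ for $r\geq\frac12$. In both regions $\tilde s\geq c\ell$. Since $\eps\leq R^{-1}$, \eqref{eq:a} gives $|\mathrm D^ja|\leq C(\delta+|a|)\tilde s^{-j}$, and hence $|\mathrm D^j\tilde s|\leq C\tilde s^{1-j}$ for $j\leq3$. For small $z$ the map takes values in $\Sigma$, and $|a\circ\Phi_z|\leq|a|+C\tilde s(1+r)^{p-1}\leq Cm$. Thus \eqref{eq:deform} holds. By Step 3, $U$ and $\nabla U$ extend to the complex ball of radius $cs(r)$ around every point. This gives the first extension in \eqref{eq:extensions}. It also gives the second for $r\leq\eps$, because the rotated point then moves by at most $C|z|\eps$.

\emph{Step 5. Rotations.} Let $\chi$ be smooth, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $z\in\mathbb C$ let
\[
\theta_z:=e^{z\chi(r/\eps)A}\theta,\qquad\Phi_z(x):=r\rho(\theta_z)\theta_z .
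\]
This map is the identity near $0$. For small $z$, the whole ray $t\mapsto t\rho(\theta_z)\theta_z$, $t\geq0$, lies in $\Sigma$. By homogeneity, $|\mathrm D^j\Phi_z|\leq C(\eps+|x|)^{1-j}\leq C\ell^{1-j}$. The function $a$ vanishes on the ray at $t=1$, by the definition of $\rho$ and analytic continuation. Integrating $\nabla a$ along the ray gives $|a\circ\Phi_z|\leq C|1-r|(1+r)^{p-1}\leq Cm$. Thus \eqref{eq:deform} holds, and Step 3 gives the second extension for $r\geq\eps$.
\end{proof}

\section{Convergence}\label{sec:convergence}
In this section $\eta$ denotes any quantity bounded by $\eps^{-C}e^{-cn}$, which may change from line to line. It absorbs powers of $n$, $L$ and $1/\eps$. We assume $n\geq C_1\log\beta$ with $C_1$ so large that each of the finitely many such quantities below is at most $\eps^2$.

\subsection{Exponential convergence of the discretization}
Call a function $f$ on $[0,L]\times\Sp$ \emph{regular} if it has both extensions \eqref{eq:extensions}, bounded by $(L/\eps)^C$. The functions $U$, $\nabla U$, $a$, $r$, $\rho$ and $P$ are regular, and so are their products. Let $\Pi_k$ be the $L^2(\Sp)$ projection onto degrees at most $k$. Let $\mathcal I_k$ be interpolation in $r$ at the $k+1$ Chebyshev--Lobatto points of each element, and let $\mathcal T_k:=\mathcal I_k\Pi_k$.

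\begin{lem}[Approximation]\label{lem:approx}
If $f$ is regular, then $f-\mathcal T_nf$ and its derivatives $\partial_r$, $\nabla_S$ and $\partial_r\nabla_S$ are bounded by $\eta$ on each element.
\end{lem}
\begin{proof}
Let $B$ bound the extensions. Each element has length at most $Cs(r)$, so $f(\cdot,\theta)$ is holomorphic in a Bernstein ellipse with a fixed parameter. Hence $|f-\mathcal I_kf|\leq CBe^{-ck}$ \citep[Theorem~8.2]{trefethen}.

On every great circle, $f(r,\cdot)$ is a periodic function that is holomorphic in a fixed strip. For $d=2$, its Fourier coefficients therefore decay like $CBe^{-cl}$. For $d=3$, its component of degree $l$ at $\theta$ is
\[
\frac{2l+1}2\int_0^\pi\bar f(t)P_l(\cos t)\sin t\ud t,
\]
where $P_l$ is the Legendre polynomial and $\bar f(t)$ is the mean of $f(r,\cdot)$ over the points at distance $t$ from $\theta$. The function $\bar f$ is even, periodic and holomorphic in the strip. So it is within $CBe^{-cl}$ of a polynomial in $\cos t$ of degree less than $l$, which does not contribute to the integral. In both dimensions, $|f-\Pi_kf|\leq CBe^{-ck}$.

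The Lebesgue constant of $\mathcal I_k$ is $O(\log k)$, so $|f-\mathcal T_kf|\leq CBe^{-ck}$. Finally, write $f-\mathcal T_nf=\sum_{k\geq n}(\mathcal T_{k+1}f-\mathcal T_kf)$. By Markov's inequality in $r$ and Bernstein's inequality on great circles, the stated derivatives increase the bound on the $k$-th term by a factor at most $Ck^3/\eps$.
\end{proof}

\begin{lem}[Consistency]\label{lem:consistency}
There is $w\in\mathcal M$ with $\norm{w-U}_m\leq\eta$, $|w-U|\leq\eta$ and $|\mathcal L_\nu'(w)\psi|\leq\eta\norm\psi_g$ for all $\psi\in X_h$.
\end{lem}
\begin{proof}
\emph{Step 1.} The function $\mathcal T_nU$ is continuous and equals $U(0)$ at $r=0$. Hence $\nabla_S(\mathcal T_nU-U)$ vanishes at $r=0$, and on the first element the mixed derivative in Lemma \ref{lem:approx} bounds $r^{-1}\nabla_S(\mathcal T_nU-U)$. On the other elements $r\geq\eps/2$. Thus $\mathcal T_nU-U$ and its gradient are bounded by $\eta$ for $r\leq L$.

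Since $L\geq n$, \eqref{eq:bounds} shows that $\mathcal T_nU$ is bounded by $\eta$ at $r=L$, and that the part of $\norm U_m$ from $r\geq L$ is at most $\eta$. We subtract $(2r/L-1)(\mathcal T_nU)(L,\theta)$ on the last element and obtain $w\in X_h$ with
\begin{equation}\label{eq:w}
|w-U|+|\nabla(w-U)|\leq\eta\ \text{ for }r\leq L,\qquad\norm{w-U}_m\leq\eta .
\end{equation}
The rule $Q_0$ has positive weights and is exact on $\mathcal T_n(\rho^dr^{d-1}U^2)$. Hence $|Q[U^2]-M|\leq\eta$ by Lemma \ref{lem:approx}, and $|\norm w_h^2-M|\leq\eta$. Normalizing $w$ preserves \eqref{eq:w}.

\emph{Step 2.} We have $F_t(x,U)=U^3$ and $0\leq F_{tt}\leq3Km$. By \eqref{eq:w} and \eqref{eq:coords}, $\mathcal L_\nu'(w)\psi$ therefore differs by at most $\eta\norm\psi_g$ from
\[
Q_0\big[f_1\cdot r\mathcal D\psi+f_0\,r\psi\big],\qquad
f_1:=\eps^2r^{d-2}\rho^dP^T\nabla U,\quad f_0:=r^{d-2}\rho^d\big(U^3-(a+\nu)U\big).
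\]
The exact integral of this integrand is zero by \eqref{eq:U}. The functions $f_0$ and $f_1$ are regular, and $r\mathcal D\psi,r\psi\in\mathcal P_{n+1}$. Thus $Q_0$ is exact after $f_i$ is replaced by $\mathcal T_nf_i$. By Lemma \ref{lem:approx}, this replacement changes the sum and the integral by at most $\eta$ times the sum and the integral of $r|\mathcal D\psi|+r|\psi|$. Since $r^2\leq Lr^{d-1}$, the Cauchy--Schwarz inequality and \eqref{eq:norms} bound these changes by $\eta\norm\psi_g$.
\end{proof}

\begin{thm}[Robust exponential convergence]\label{thm:discrete}
The energy $E$ has a unique minimizer $u_h$ on $\mathcal M$. With its multiplier $\nu_h$,
\[
\norm{u_h-U}_m+|\nu_h-\nu|\leq\eps^{-C}e^{-cn}.
\]
The Riemannian Hessian at $u_h$ has condition number at most $\sigma^{-2}$, and
\begin{equation}\label{eq:growth}
\frac\sigma2\norm{v-u_h}_g^2\leq E(v)-E(u_h)\leq\frac1{2\sigma}\norm{v-u_h}_g^2\qquad\text{for all }v\in\mathcal M .
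\end{equation}
\end{thm}
\begin{proof}
A minimizer $u_h$ exists by compactness. Let $w$ be as in Lemma \ref{lem:consistency}. Since $u_h,w\in\mathcal M$ and $|\nu|\leq\sigma\delta$, Theorem \ref{thm:hessian} gives
\[
0\geq\mathcal L_\nu(u_h)-\mathcal L_\nu(w)\geq\frac\sigma2\norm{u_h-w}_g^2-\eta\norm{u_h-w}_g .
\]
Hence $\norm{u_h-w}_g\leq\eta$, which gives the bound on $u_h-U$. By Lemma \ref{lem:energy}, $\norm{u_h}_g\leq C$. Since $E'(u_h)=\nu_h\ip{u_h,\cdot}_h$, we obtain $M|\nu_h-\nu|=|\mathcal L_\nu'(u_h)u_h|\leq\eta$. Thus $|\nu_h|\leq\sigma\delta$, and \eqref{eq:convex} holds for $\mathcal L_{\nu_h}$, which has the critical point $u_h$. This gives the condition number, \eqref{eq:growth} and uniqueness.
\end{proof}

\begin{rem}[The limit solves the unmodified equation]
All weights of $Q$ are at least $(\eps/n)^C$, so $|u_h-U|\leq\eta$ at every node. By \eqref{eq:K}, $U(x)$ has distance at least $c\delta$ from the complement of $I(x)$. Hence $F_t(x,u_h)=u_h^3$ at every node, and $u_h$ solves the usual discrete Gross--Pitaevskii equation. The modification of the energy affects only the path to $u_h$.
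\end{rem}

\subsection{Convergence of the iteration}
\begin{thm}[Rate independent of $\beta$ and $n$]\label{thm:rate}
Let $0<\tau\leq\sigma$ and $k_0\geq C\tau^{-1}\log\beta$. Then \eqref{eq:start} and \eqref{eq:flow} are well defined, and for all $k\geq0$,
\[
\norm{v_k-u_h}_g+|\nu_k-\nu_h|\leq C\big(1-\tau\sigma^3/32\big)^{k/2}.
\]
\end{thm}
\begin{proof}
\emph{Step 1. The initial value.} By \eqref{eq:bounds}, $U^2/m\leq Ce^{-cr}$, so $Q[U^2/m]\leq C$. Also $Q[(u_h-U)^2/m]\leq\eta$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
|\ip{u_h,\psi}_h|\leq C\norm\psi_g,\qquad\psi\in X_h .
\end{equation}
By \eqref{eq:convex} with $t=0$, the energy $E$ has a unique minimizer $\bar w$ on $X_h$, and each step of \eqref{eq:start} contracts the distance to $\bar w$ by the factor $1-\tau\sigma$. Since $E'(u_h)=\nu_h\ip{u_h,\cdot}_h$, \eqref{eq:convex} and \eqref{eq:dual} give $\norm{\bar w-u_h}_g\leq C|\nu_h|$. By Lemma \ref{lem:energy} and the choice of $k_0$, the error $e:=w_{k_0}-u_h$ satisfies $\norm e_g\leq C\eps|\log\eps|^{1/2}=o(\delta)$. By \eqref{eq:dual} and \eqref{eq:norms},
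\[
\big|\norm{w_{k_0}}_h^2-M\big|\leq2|\ip{u_h,e}_h|+\norm e_h^2\leq C\norm e_g .
\]
Hence $v_0$ is defined and $\norm{v_0-u_h}_g=o(\delta)$ as $\beta\to\infty$, uniformly in $n$.

\emph{Step 2. The gradient.} Write $\mathcal L:=\mathcal L_{\nu_h}$. Let $v\in\mathcal M$ and $e:=v-u_h$ with $\norm e_g\leq\gamma\delta$, where $\gamma>0$ is a small constant. Let $\xi:=\grad E(v)$. Then $g(\xi,\psi)=\mathcal L'(v)\psi$ for $\psi\in T_v$, so $\norm\xi_g\leq\sigma^{-1}\norm e_g$.

Since $v,u_h\in\mathcal M$, we have $\ip{v,e}_h=\frac12\norm e_h^2\leq C\gamma\norm e_g$. Thus the tangent vector $\psi:=e-M^{-1}\ip{v,e}_hv$ satisfies $\norm{\psi-e}_g\leq C\gamma\norm e_g$. By \eqref{eq:convex}, $g(\xi,\psi)\geq(\sigma-C\gamma)\norm e_g^2$. For small $\gamma$, this and \eqref{eq:growth} give
\begin{equation}\label{eq:PL}
\norm\xi_g\geq\frac\sigma4\norm e_g,\qquad\norm\xi_g^2\geq\frac{\sigma^3}8\big(E(v)-E(u_h)\big).
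\end{equation}

\emph{Step 3. The descent.} Since $\tau\leq\sigma$, \eqref{eq:convex} gives $\mathcal L(v-\tau\xi)\leq\mathcal L(v)-\frac\tau2\norm\xi_g^2$. The next iterate is
\[
v^+=\big(1+\tau^2\norm\xi_h^2/M\big)^{-1/2}(v-\tau\xi),\qquad\text{so}\qquad\norm{v^+-(v-\tau\xi)}_g\leq C\tau^2\delta^{-1}\norm\xi_g^2 .
\]
The segment from $v-\tau\xi$ to $v^+$ lies within $C\gamma\delta$ of $u_h$, so $\mathcal L'$ has norm at most $C\gamma\delta$ on it. Thus the normalization changes $\mathcal L$ by at most $C\gamma\tau^2\norm\xi_g^2\leq\frac\tau4\norm\xi_g^2$. With \eqref{eq:PL},
\[
E(v^+)-E(u_h)\leq\big(1-\tau\sigma^3/32\big)\big(E(v)-E(u_h)\big).
\]
By \eqref{eq:growth}, the set $\{v\in\mathcal M:E(v)-E(u_h)\leq\sigma\gamma^2\delta^2/2\}$ lies in the ball $\norm{v-u_h}_g\leq\gamma\delta$, so it is invariant. By Step 1 it contains $v_0$. Induction and \eqref{eq:growth} give the bound on $v_k-u_h$. Finally, $M|\nu_k-\nu_h|=|\mathcal L'(v_k)v_k|\leq C\norm{v_k-u_h}_g$.
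\end{proof}

The same proof covers exact line search in \eqref{eq:flow}. It also covers an arbitrary $w_0\in X_h$, if $\log\beta$ in the condition on $k_0$ is replaced by $\log(\beta+\norm{w_0}_g)$.

\subsection{The total cost}
We count real arithmetic operations, square roots and comparisons. The numbers $\lTF$ and $R$, the Gauss rules, and the values of $V$, $m$, $\rho$ and $\nabla_S\rho$ at the nodes are data, each at unit cost. For a harmonic trap, $\lTF$, $R$ and $\rho$ are given by elementary formulas.

\begin{thm}[Polylogarithmic cost]\label{thm:cost}
Let Assumption \ref{asp:trap} hold. There are $\beta_0$, $K$, $\tau$ and $C_2$, depending only on $V$, with the following property. Let $\beta\geq\beta_0$, $0<\tol<1$ and $\Lambda:=\log(\beta/\tol)$, and take $n=k_0=k=\lceil C_2\Lambda\rceil$. Then
\[
\tilde u(x):=\sqrt{\lTF/\beta}\,v_k(x/R),\qquad\tilde\lambda:=\lTF(1+\nu_k)
\]
satisfy
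\[
\norm{\nabla(\tilde u-u)}_{L^2(\R^d)}+\norm{(1+V)^{1/2}(\tilde u-u)}_{L^2(\R^d)}+|\tilde\lambda-\lambda|\leq\tol .
\]
The space $X_h$ has dimension $O(\Lambda^{d+1})$, and $v_k$ and $\nu_k$ are computed in $O(\Lambda^{d+3})$ operations.
\end{thm}
\begin{proof}
Take $\tau=\sigma$. Undoing the scaling bounds the left side by $\beta^C(\norm{v_k-U}_m+|\nu_k-\nu|)$. By Theorems \ref{thm:discrete} and \ref{thm:rate}, this is at most $\beta^C(e^{-cn}+e^{-ck})$, which is at most $\tol$ for large $C_2$.

There are $N_r=O(\log\beta+\log n)=O(\Lambda)$ radial elements and $O(n^{d-1})$ harmonics. Thus there are $O(N_rn^d)$ unknowns and quadrature nodes. We evaluate a function and its gradient at all nodes by summing over one index at a time, in $O(N_rn^{d+1})$ operations. Applying the transposed transforms gives $E'(v)$ and $\ip{v,\cdot}_h$ at the same cost.

The angular rule is exact on products of harmonics and of their gradients. Hence \eqref{eq:metric} is block diagonal in the $Y_{lk}$. The block of degree $l$ is the radial quadrature of
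\[
\int_0^L\Big(\eps^2f_1'f_2'+\Big(\frac{\eps^2l(l+d-2)}{r^2}+m\Big)f_1f_2\Big)r^{d-1}\ud r .
\]
In a nodal basis it has size $O(N_rn)$ and bandwidth $O(n)$. Assembling and factoring the $n+1$ distinct blocks costs $O(N_rn^4)$ once. After that, a solve with $g$ costs $O(N_rn^2)$ per harmonic and $O(N_rn^{d+1})$ in total. Thus each of the $O(\Lambda)$ iterations costs $O(\Lambda^{d+2})$.
\end{proof}

\begin{rem}[Relative accuracy]\label{rem:relative}
On $\{|a|\leq\delta\}$, which has measure $O(\delta)$, we have $U^2\leq C\delta$. Elsewhere $(U-\sqrt{a_+})^2\leq\delta^{-1}((U^2-a_+)^2+a_-U^2)$. Hence Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:TFerror}
\norm{U-\sqrt{a_+}}_{L^2}+|\nu|\leq C\delta|\log\eps|^{1/2}.
\end{equation}
If $\beta\geq(2/\tol)^C$, the Thomas--Fermi approximation therefore has relative error at most $\tol$ for $u$ in $L^2$ and for $\lambda$. Otherwise $\Lambda\leq C\log(2/\tol)$. Thus this relative accuracy costs $O(\log^{d+3}(2/\tol))$ operations, uniformly in $\beta\geq\beta_0$.
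\end{rem}

\section{Lower bounds in Cartesian coordinates}\label{sec:cartesian}
In this section $V=|x|^2$, so that $a=1-|x|^2$ and $\delta\asymp\lambda^{-2/3}\asymp\beta^{-4/(3d+6)}$. We write $x=(x_1,x')$ and fix a unit vector $e\in\R^{d-1}$.

\begin{thm}[Cartesian tensor-product spaces]\label{thm:cart-rank}
Let $0<\tol<1$. If $v=\sum_{j=1}^N\varphi_j(x_1)\psi_j(x')$ satisfies $\norm{v-u}_{L^2}\leq\tol$, then
\[
N\geq c\min\{\tol^{-1/2},\beta^{1/8}\}.
\]
In particular, a space $X_1\otimes\dots\otimes X_d$ of functions of the Cartesian coordinates that approximates $u$ within $\beta^{-1/4}$ has dimension at least $c\beta^{d/8}$, whatever the factors are.
\end{thm}
\begin{proof}
Let $k:=N+1$ and $h:=\gamma/k$ with a small constant $\gamma$. For $1\leq j\leq k$ let $s_j:=\frac12+\frac j{4k}$ and $t_j:=(1-10h-s_j^2)^{1/2}$. Let $\chi$ and $\tilde\chi$ be smooth probability densities supported in the unit balls of $\R$ and $\R^{d-1}$. Define
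\[
f_i(x_1):=\frac1h\chi''\Big(\frac{x_1-s_i}h\Big),\qquad g_j(x'):=\frac1{h^{d-1}}\tilde\chi\Big(\frac{x'-t_je}h\Big),\qquad T_{ij}:=\int\sqrt{a_+}\,f_ig_j\ud x .
\]
On the support of $f_ig_j$ we have $|a-(10h+s_j^2-s_i^2)|\leq5h$. Hence $5h\leq a\leq15h$ there if $i=j$, and $|a|\geq|i-j|/(8k)$ if $i\neq j$. Integrating by parts, $T_{ij}$ is $h^2$ times an average of $\partial_1^2\sqrt{a_+}$ over this support. This derivative is $-(a+x_1^2)a^{-3/2}$ for $a>0$ and zero for $a<0$. Thus
\[
|T_{jj}|\geq ch^{1/2},\qquad|T_{ij}|\leq C\gamma^{3/2}h^{1/2}|i-j|^{-3/2}\quad(i\neq j),
\]
with $c$ and $C$ independent of $\gamma$. For small $\gamma$, the Schur test shows that the smallest singular value of $T$ is at least $ch^{1/2}$.

The $f_i$ have disjoint supports, and so do the $g_j$, and $\norm{f_ig_j}_{L^2}=Ch^{-d/2}$. For a sum of $N<k$ products, the corresponding $k\times k$ matrix is singular. By Bessel's inequality, every such sum has $L^2$ distance at least $ch^{(d+1)/2}\geq ck^{-2}$ from $\sqrt{a_+}$. We apply this to the rescaled $v$. Since $\delta|\log\eps|^{1/2}\leq C\beta^{-1/4}$, \eqref{eq:TFerror} gives $ck^{-2}\leq C(\tol+\beta^{-1/4})$. As $N\geq1$, this is the first claim. By symmetry it applies to each coordinate, which gives the second.
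\end{proof}

\begin{thm}[Cartesian separable metrics]\label{thm:cart-metric}
Let a metric be given by a positive definite operator $B_1\otimes\mathbb I+\mathbb I\otimes B_2$, where $B_1$ and $B_2$ are self-adjoint and bounded below on $L^2(\R)$ and $L^2(\R^{d-1})$, with form domains containing $C_c^\infty$. The operators may depend on $\beta$ and on $u$. Then the condition number of the Riemannian Hessian of $\mathcal E$ at $u$ is at least $c\lambda^{2/3}$.
\end{thm}
\begin{proof}
We work in the scaled variables. Let $\mathcal B$ be the quadratic form of the metric, and let $\mathcal H(\psi):=\int(\eps^2|\nabla\psi|^2+q\psi^2)\ud x$. Suppose that $\mu_-\mathcal B\leq\mathcal H\leq\mu_+\mathcal B$ on the test functions orthogonal to $U$, with $\mu_->0$.

Take $L^2$-normalized bumps of width $\delta$ as follows. The function $f_0(x_1)$ is odd and supported near $0$, and $f_1(x_1)$ is odd and supported near $\pm1$. The functions $g_0(x')$ and $g_1(x')$ are supported near $0$ and $e$. Since $U$ is even in $x_1$, all four products are orthogonal to $U$. By separability,
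\[
\mathcal B(f_0g_0)+\mathcal B(f_1g_1)=\mathcal B(f_1g_0)+\mathcal B(f_0g_1).
\]
The two products on the right are supported in the layer. Since $q\asymp m$ and $\eps^2/\delta^2=\delta$, they satisfy $\mathcal H\leq C\delta$. The product $f_0g_0$ is supported at the center, so $\mathcal H(f_0g_0)\geq c$. Since $\mathcal B(f_1g_1)\geq0$, we obtain $c\leq\mu_+\mathcal B(f_0g_0)\leq C\delta\mu_+/\mu_-$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
For a fixed analytic trap, the mesh, the size of the domain and the interaction strength affect the cost of the ground state only through logarithms. The conflict between a well-conditioned metric and a separable one is caused by Cartesian coordinates. It disappears in coordinates fitted to the Thomas--Fermi surface, and so does the need for polynomially many unknowns.

The result has limits. The constants depend on the trap, including its anisotropy, and the threshold $\beta_0$ comes in part from a compactness argument. The cost is counted in exact arithmetic, and we report no numerical tests. Assumption \ref{asp:trap} includes planar Gaussian stirrers, but it excludes optical lattices and the three-dimensional cylindrical beam tested in \citet{zz}, which would need further refinement. Rotating condensates are not treated.

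\appendix
\section{The limiting equation in the layer}\label{app:layer}
\begin{lem}[Lower bound in the layer]\label{lem:layer}
Every positive solution of $-\Delta\psi=y_1\psi-\psi^3$ on $\R^d$ satisfies $\psi^2>y_1/2$.
\end{lem}
\begin{proof}
\emph{Step 1.} For large $j$, the first Dirichlet eigenvalue of $-\Delta-y_1$ on the ball $B_j$ is negative. Hence the equation has a positive solution $\psi_j$ on $B_j$ with zero boundary values \citep{bo}. By the comparison principle, $\psi_j$ increases with $j$ and lies below every positive supersolution on $\R^d$. Its limit $w\leq\psi$ is thus a positive solution below every positive supersolution. Translates of $w$ in $y_2,\dots,y_d$ are solutions, so $w$ depends only on $y:=y_1$. For $t>0$, $w(\cdot+t)$ is a supersolution, so $w$ is nondecreasing. We have $w''=w(w^2-y)$, and $w^2\geq y-C$ by \eqref{eq:ball}.

\emph{Step 2.} Suppose that $w^2\leq y/2$ somewhere. The function $f:=w/\sqrt y$ on $(0,\infty)$ tends to infinity at $0$ and has lower limit at least one at infinity. So it attains its minimum at some $y_0>0$, with $f(y_0)^2\leq\frac12$. It satisfies
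\[
f''+\frac{f'}y-\frac f{4y^2}=yf(f^2-1).
\]
At $y_0$ this gives $\frac12\leq1-f(y_0)^2\leq1/(4y_0^3)$, so $y_0<1$. Also $\zeta:=w'/w$ satisfies $\zeta(y_0)=1/(2y_0)$.

\emph{Step 3.} For $y\leq y_0$ we have $w^2\leq y_0/2$, and therefore $\zeta'\leq y_0/2-y-\zeta^2$. The affine function $Z(y):=\frac34+\frac{y_0}4-\frac y2$ is positive for $y\leq y_0$, and
\[
Z'-\Big(\frac{y_0}2-y-Z^2\Big)=(Z-1)^2\geq0,\qquad\zeta(y_0)-Z(y_0)=\frac{(1-y_0)(2-y_0)}{4y_0}>0 .
\]
Thus $D:=\zeta-Z$ satisfies $D'\leq-(D+2Z)D\leq-D^2$ as long as $D>0$ and $y\leq y_0$. Hence $D$ blows up at a finite point to the left of $y_0$. This is impossible, since $w$ is positive and smooth on $\R$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Aftalion et~al.(2011)]{ajr} A. Aftalion, R. L. Jerrard and J. Royo-Letelier. Non-existence of vortices in the small density region of a condensate. \emph{J. Funct. Anal.} 260 (2011), 2387--2406.
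\bibitem[Angenent(1990)]{angenent} S. B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem[Antoine et~al.(2017)]{alt} X. Antoine, A. Levitt and Q. Tang. Efficient spectral computation of the stationary states of rotating Bose--Einstein condensates by preconditioned nonlinear conjugate gradient methods. \emph{J. Comput. Phys.} 343 (2017), 92--109.
\bibitem[Banjai et~al.(2020)]{bms} L. Banjai, J. M. Melenk and C. Schwab. $hp$-FEM for reaction-diffusion equations II. Robust exponential convergence for multiple length scales in corner domains. arXiv:2004.10517.
\bibitem[Bao and Cai(2013)]{baocai} W. Bao and Y. Cai. Mathematical theory and numerical methods for Bose--Einstein condensation. \emph{Kinet. Relat. Models} 6 (2013), 1--135.
\bibitem[Bao and Chai(2008)]{bc} W. Bao and M.-H. Chai. A uniformly convergent numerical method for singularly perturbed nonlinear eigenvalue problems. \emph{Commun. Comput. Phys.} 4 (2008), 135--160.
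\bibitem[Bao and Du(2004)]{baodu} W. Bao and Q. Du. Computing the ground state solution of Bose--Einstein condensates by a normalized gradient flow. \emph{SIAM J. Sci. Comput.} 25 (2004), 1674--1697.
\bibitem[Brezis and Oswald(1986)]{bo} H. Brezis and L. Oswald. Remarks on sublinear elliptic equations. \emph{Nonlinear Anal.} 10 (1986), 55--64.
\bibitem[Canc\`es et~al.(2022)]{ckl} E. Canc\`es, G. Kemlin and A. Levitt. A priori error analysis of linear and nonlinear periodic Schr\"odinger equations with analytic potentials. arXiv:2206.04954.
\bibitem[Chen et~al.(2025)]{cllz} Z. Chen, J. Lu, Y. Lu and X. Zhang. Fully discretized Sobolev gradient flow for the Gross--Pitaevskii eigenvalue problem. \emph{Math. Comp.} 94 (2025), 2723--2760.
\bibitem[Danaila and Protas(2017)]{dp} I. Danaila and B. Protas. Computation of ground states of the Gross--Pitaevskii functional via Riemannian optimization. \emph{SIAM J. Sci. Comput.} 39 (2017), B1102--B1129.
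\bibitem[Gallo and Pelinovsky(2011)]{gp} C. Gallo and D. Pelinovsky. On the Thomas--Fermi ground state in a harmonic potential. \emph{Asymptot. Anal.} 73 (2011), 53--96.
\bibitem[Gilbarg and Trudinger(2001)]{gt} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem[Heid et~al.(2024)]{hhsw} P. Heid, P. Houston, B. Stamm and T. P. Wihler. Gradient flow finite element discretisations with energy-based $hp$-adaptivity for the Gross--Pitaevskii equation with angular momentum. arXiv:2412.17680.
\bibitem[Henning and Jarlebring(2025)]{hj} P. Henning and E. Jarlebring. The Gross--Pitaevskii equation and eigenvector nonlinearities: numerical methods and algorithms. \emph{SIAM Rev.} 67 (2025), 256--317.
\bibitem[Henning et~al.(2026)]{hpp} P. Henning, A. Persson and C. Pilichos. Numerical vortex resolution for the Gross--Pitaevskii equation in the rapid rotation Thomas--Fermi scaling. arXiv:2607.06362.
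\bibitem[Henning and Peterseim(2020)]{hp} P. Henning and D. Peterseim. Sobolev gradient flow for the Gross--Pitaevskii eigenvalue problem: global convergence and computational efficiency. \emph{SIAM J. Numer. Anal.} 58 (2020), 1744--1772.
\bibitem[Ignat and Millot(2006)]{im} R. Ignat and V. Millot. The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate. \emph{J. Funct. Anal.} 233 (2006), 260--306.
\bibitem[Karali and Sourdis(2015)]{ks} G. Karali and C. Sourdis. The ground state of a Gross--Pitaevskii energy with general potential in the Thomas--Fermi limit. \emph{Arch. Ration. Mech. Anal.} 217 (2015), 439--523.
\bibitem[Li et~al.(2026)]{lzz} J. Li, S. Zheng and X. Zhang. Global convergence of an efficient splitting method for the defocusing Gross--Pitaevskii ground state problem. arXiv:2609.13509.
\bibitem[Lieb et~al.(2000)]{lsy} E. H. Lieb, R. Seiringer and J. Yngvason. Bosons in a trap: a rigorous derivation of the Gross--Pitaevskii energy functional. \emph{Phys. Rev. A} 61 (2000), 043602.
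\bibitem[Liu and Zhang(2026)]{lz} X. Liu and X. Zhang. A simple GPU-accelerated solver for the Schr\"odinger operator with applications to ground states and Hamiltonian simulation. arXiv:2605.20491.
\bibitem[Maday and Marcati(2019)]{mm} Y. Maday and C. Marcati. Analyticity and $hp$ discontinuous Galerkin approximation of nonlinear Schr\"odinger eigenproblems. arXiv:1912.07483.
\bibitem[Melenk(2002)]{melenk} J. M. Melenk. \emph{$hp$-Finite Element Methods for Singular Perturbations}. Lecture Notes in Mathematics 1796, Springer, 2002.
\bibitem[Trefethen(2013)]{trefethen} L. N. Trefethen. \emph{Approximation Theory and Approximation Practice}. SIAM, 2013.
\bibitem[Zheng and Zhang(2026)]{zz} S. Zheng and X. Zhang. Riemannian Hessian analysis of Sobolev gradient flows for the Gross--Pitaevskii ground state problem. arXiv:2610.12833.
\end{thebibliography}

\end{document}
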